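\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Degree bounds for invariants of pairs of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the ring of invariants of two complex $n\times n$ matrices under simultaneous conjugation, $n\geq 2$. We prove that $R$ is generated in degree at most $2n^2/3$, and that a two-generated algebra satisfying $x^n=0$ in characteristic zero is nilpotent of index at most $(2n^2+1)/3$. Both bounds follow from an inequality valid for any number of matrices: if the trace of a word of length $m$ is indecomposable and some letter occurs $p$ times in it, then $m+p\leq n^2$. This inequality is sharp for every $n$. It comes from a hard Lefschetz theorem for a finite dimensional quotient of the ring of invariants.
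\end{abstract}

\maketitle

\section*{Introduction}

Let $R_{n,d}$ be the ring of polynomial functions of $d$ complex $n\times n$ matrices that are invariant under simultaneous conjugation. It is generated by traces of words in the matrices. We write $\beta(n,d)$ for the least integer such that the words of at most that length suffice. The closely related Nagata--Higman index $N(n,d)$ is the least $N$ such that all products of $N$ elements vanish in every $d$-generated associative algebra, over a field of characteristic zero, satisfying the identity $x^n=0$.

The problem of finding these numbers goes back to Nagata and Higman \cite{Nagata,Higman}. Its relation to invariant theory was found by Razmyslov \cite{Razmyslov} and Procesi \cite{Procesi} (see \cite{DF} for a survey). Razmyslov proved in 1974 that both numbers are at most $n^2$. Kuzmin \cite{Kuzmin} proved $N(n,2)\geq n(n+1)/2$ and conjectured that this lower bound is the true value for all $d\geq 2$. The conjecture is known for $n\leq 4$ \cite{VL}, and for $n=5$, $d=2$ \cite{SZ}. For general $n\geq 3$, Goel \cite{Goel} recently lowered Razmyslov's bound to $n^2-2$.

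In this paper we lower the leading coefficient for two generators, the case in which Kuzmin's example lives. We show that for $n\geq 2$
\begin{equation}\label{eq:main}
\beta(n,2)\leq \frac{2n^2}{3},\qquad N(n,2)\leq \frac{2n^2+1}{3}.
\end{equation}
After rounding down, the first bound is the exact value for $n=2,3,4$. It also applies to the unitary, orthogonal and symplectic invariants of a single matrix. The underlying result is Theorem~\ref{thm:inequality}, which bounds the length of a word plus the multiplicity of any one of its letters, and which is sharp. We do not prove Kuzmin's conjecture. Our inequality gives it asymptotically only for words in which one letter has frequency tending to one.

The starting point is Razmyslov's observation that, modulo decomposable elements, only Young diagrams contained in the $n\times n$ square matter. For a single matrix these diagrams span the cohomology ring of the Grassmannian $G(n,2n)$, on which multiplication by the trace is a Lefschetz operator. That $\mathfrak{sl}_2$-action is familiar from the work of Stanley \cite{Stanley} and Proctor \cite{Proctor}. We show that for $d$ matrices it extends to an action of $\mathfrak{gl}_{d+1}$. The construction uses the standard passage between invariants of $d$ matrices and semi-invariants of $d+1$ matrices (see \cite{Domokos}, and \cite{Manivel} for its relation to rectangular Kronecker coefficients). We rescale this correspondence, one Young diagram at a time, so that polarization operators become multiplication operators.

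The paper is organized as follows. In Section~\ref{sec:ring} we fix notation. In Section~\ref{sec:square} we decompose the ring of invariants by Young diagrams and define its truncation to the square. In Section~\ref{sec:semi} we identify the truncated ring with a space of semi-invariants, and in Section~\ref{sec:lefschetz} we prove the Lefschetz theorem. The degree bounds are derived in Section~\ref{sec:bounds}, with \eqref{eq:main} contained in Theorem~\ref{thm:result}. Section~\ref{sec:sharp} treats sharpness, and Section~\ref{sec:conclusion} says what remains open. Appendix~\ref{app:tech} contains the passage from traces to nil algebras.

\section{The ring of invariants}\label{sec:ring}

We work over the complex numbers and assume $n\geq 2$. Let $V=\C^n$ and $M=\operatorname{End}(V)$. Let $\mc{P}$ be the ring of polynomial functions of $x=(x_1,\dots,x_d)\in M^d$, and let $R=R_{n,d}\subset\mc{P}$ be the subring of conjugation invariants. Both rings are graded by the degrees in the individual matrices. We write $R_m$ for the part of total degree $m$, and $R_+=\bigoplus_{m>0}R_m$.

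\begin{defn}
An element of $R_+$ is \textit{decomposable} if it lies in $R_+^2$.
\end{defn}

Thus $\beta(n,d)$ is the largest $m$ with $R_m\not\subset R_+^2$.

The symmetric group $\Sigma_m$ acts on $V^{\otimes m}$ by permuting the factors. For $u\in\C[\Sigma_m]$ and $\mathbf{i}=(i_1,\dots,i_m)\in\{1,\dots,d\}^m$ put
\begin{equation}
T(u,\mathbf{i})=\tr_{V^{\otimes m}}\bigl(u\circ(x_{i_1}\otimes\cdots\otimes x_{i_m})\bigr)\in R_m .
\end{equation}
For a permutation $\sigma$, the invariant $T(\sigma,\mathbf{i})$ is a product of traces of words, with one factor for each cycle of $\sigma$. In particular it is decomposable unless $\sigma$ is an $m$-cycle. We quote the first fundamental theorem in the following form.

\begin{thm}[\cite{Procesi}]\label{thm:fft}
The space $R_m$ is spanned by the $T(\sigma,\mathbf{i})$. Equivalently, $R$ is generated by the traces of words in $x_1,\dots,x_d$.
\end{thm}

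\section{Young diagrams in a square}\label{sec:square}

\subsection{Weyl modules}

For a Young diagram $\lambda$ let $K_\lambda V$ be the corresponding Weyl module of $GL(V)$. It is zero when $\lambda$ has more than $n$ rows. We write $\lambda'$ for the transposed diagram, and $e_\lambda\in\C[\Sigma_m]$, $m=|\lambda|$, for the central idempotent attached to $\lambda$. By Schur--Weyl duality, $e_\lambda$ projects $V^{\otimes m}$ onto its $K_\lambda V$-isotypic component. See \cite{FH} for this and for Pieri's formula.

For $g\in GL(V)$ write $gx=(gx_1,\dots,gx_d)$. This is left multiplication, not conjugation.

\begin{defn}
A polynomial $F\in\mc{P}$ has \textit{type} $\lambda$ if, for every $x$, the function $g\mapsto F(gx)$ is a linear combination of matrix coefficients of $K_\lambda V$. We write $R_\lambda$ for the space of invariants of type $\lambda$.
\end{defn}

The spaces of matrix coefficients of non-isomorphic irreducible modules are linearly independent. Hence so are the spaces of polynomials of different types.

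\begin{lem}\label{lem:types}
We have $R_m=\bigoplus_{|\lambda|=m}R_\lambda$, and $R_\lambda$ is spanned by the $T(u,\mathbf{i})$ with $u\in e_\lambda\C[\Sigma_m]$.
\end{lem}

\begin{proof}
For such $u$ we have
\[
T(u,\mathbf{i})(gx)=\tr\bigl(u\circ e_\lambda g^{\otimes m}\circ(x_{i_1}\otimes\cdots\otimes x_{i_m})\bigr).
\]
The entries of $e_\lambda g^{\otimes m}$ are linear combinations of matrix coefficients of $K_\lambda V$, so $T(u,\mathbf{i})\in R_\lambda$. As $\lambda$ varies, these elements span $R_m$ by Theorem~\ref{thm:fft}. Both claims now follow from the independence of the types.
\end{proof}

\subsection{The truncated ring}

Let $\square=(n^n)$ be the square diagram, so that $K_\square V=(\det V)^{\otimes n}$. Put
\begin{equation}
J=\bigoplus_{\lambda_1>n}R_\lambda .
\end{equation}
The product of a polynomial of type $\lambda$ and a homogeneous polynomial of degree $k$ involves only types occurring in $K_\lambda V\otimes V^{\otimes k}$. By Pieri's formula these contain $\lambda$. Hence $J$ is an ideal. By Lemma~\ref{lem:types} it is homogeneous for the degree in each matrix.

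\begin{defn}
The \textit{truncated ring} is $A=R/J$.
\end{defn}

As a vector space $A\cong\bigoplus_{\lambda\subseteq\square}R_\lambda$, so $A_m=0$ for $m>n^2$. The next result says that $A$ and $R$ have the same indecomposable elements. Its proof is the sign argument behind Razmyslov's bound \cite{Razmyslov}.

\begin{thm}\label{thm:sign}
$J\subset R_+^2$.
\end{thm}

\begin{proof}
Let $|\lambda|=m$ and $\lambda_1>n$, and take $u=\sum_\sigma u_\sigma\sigma\in e_\lambda\C[\Sigma_m]$. The element $u'=\sum_\sigma\sgn(\sigma)u_\sigma\sigma$ lies in $e_{\lambda'}\C[\Sigma_m]$. Since $\lambda'$ has more than $n$ rows, $u'$ acts as zero on $V^{\otimes m}$. Therefore
\[
T(u,\mathbf{i})=T\bigl(u-(-1)^{m-1}u',\mathbf{i}\bigr).
\]
Every $m$-cycle has sign $(-1)^{m-1}$, so none occurs in $u-(-1)^{m-1}u'$. Hence $T(u,\mathbf{i})$ is decomposable, and Lemma~\ref{lem:types} finishes the proof.
\end{proof}

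\begin{rem}
For $d=1$ the space $R_\lambda$ is spanned by the Schur polynomial $s_\lambda$ in the eigenvalues of $x_1$. So $A$ is the cohomology ring of $G(n,2n)$, and $\tr(x_1)$ is the hyperplane class.
\end{rem}

\section{The truncated ring as a space of semi-invariants}\label{sec:semi}

We introduce one more matrix $x_0$.

\begin{defn}
Let $\mc{S}$ be the space of polynomials $F$ on $M^{d+1}$ such that
\begin{equation}\label{eq:semi}
F(gx_0h,\dots,gx_dh)=\det(gh)^n\,F(x_0,\dots,x_d)
\end{equation}
for all $g,h\in GL(V)$.
\end{defn}

Taking $g$ scalar shows that such an $F$ is homogeneous of degree $n^2$. So $\mc{S}$ is finite dimensional, and $\mc{S}=\bigoplus_{m=0}^{n^2}\mc{S}_m$, where the elements of $\mc{S}_m$ have degree $n^2-m$ in $x_0$ and total degree $m$ in $x_1,\dots,x_d$.

Let $0\leq m\leq n^2$ and $k=n^2-m$. For $r\in R_m$ define
\begin{equation}\label{eq:Phi}
\Phi(r)(x_0,x)=\frac{1}{k!}\int_{U(n)}r(gx)\,\tr(gx_0)^k\,\det(g)^{-n}\,dg ,
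\end{equation}
where $dg$ is the Haar measure of total mass one. We put $\Phi=0$ on $R_m$ for $m>n^2$. Note that $\Phi$ preserves the degree in each of $x_1,\dots,x_d$.

\begin{lem}
$\Phi(R_m)\subset\mc{S}_m$ for $0\leq m\leq n^2$.
\end{lem}

\begin{proof}
Let $h\in U(n)$. The substitution $g\mapsto gh^{-1}$ in \eqref{eq:Phi} gives
\[
\Phi(r)(hx_0,hx)=\det(h)^n\,\Phi(r)(x_0,x).
\]
Since $r$ and the trace are conjugation invariant, the substitution $g\mapsto hgh^{-1}$ shows that $\Phi(r)$ is invariant under conjugation by $h$. Together these give \eqref{eq:semi} for unitary matrices, and $U(n)$ is Zariski dense in $GL(V)$.
\end{proof}

\begin{thm}\label{thm:iso}
The map $\Phi$ induces an isomorphism of vector spaces $A\to\mc{S}$.
\end{thm}

\begin{proof}
Fix $m\leq n^2$, put $k=n^2-m$, and let
\[
R_m^{\square}=\bigoplus_{|\lambda|=m,\ \lambda\subseteq\square}R_\lambda ,
\]
so that $R_m=R_m^\square\oplus J_m$. Define $\rho:\mc{S}_m\to R_m$ by $\rho(F)(x)=F(I,x)$, where $I$ is the identity matrix.

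\textit{1. The map $\rho$ is injective, with image in $R_m^\square$.}

For invertible $x_0$ we have $F(x_0,x)=\det(x_0)^n\rho(F)(x_0^{-1}x)$, which gives injectivity. Moreover
\[
\rho(F)(gx)=\det(g)^n\,F(g^{-1},x).
\]
As a function of $g$, the right side is a combination of matrix coefficients of $(\det V)^{\otimes n}\otimes(V^*)^{\otimes k}$. All entries of all weights of this module are at most $n$. So every type $\lambda$ occurring in $\rho(F)$ has $\lambda_1\leq n$.

\textit{2. The composition $\rho\circ\Phi$ is a scalar on each $R_\lambda$.}

Let $\lambda$ have at most $n$ rows. Let $\pi_\lambda$ be the representation on $K_\lambda V$, with character $\chi_\lambda$, and put $\varphi(g)=\tr(g)^k\det(g)^{-n}$. Since $\varphi$ is a class function, Schur's lemma gives
\[
\int_{U(n)}\varphi(g)\pi_\lambda(g)\,dg=\frac{a_\lambda}{\dim K_\lambda V}\,\mathrm{id},
\qquad
a_\lambda=\int_{U(n)}\chi_\lambda(g)\tr(g)^k\det(g)^{-n}\,dg .
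\]
By the orthogonality of characters, $a_\lambda$ is the multiplicity of $K_\square V$ in $K_\lambda V\otimes V^{\otimes k}$. By Pieri's formula this is the number of ways to grow $\lambda$ into $\square$ one box at a time. So $a_\lambda>0$ if $\lambda\subseteq\square$, and $a_\lambda=0$ otherwise.

For $r\in R_\lambda$ and fixed $x$ we can write $r(gx)=L(\pi_\lambda(g))$ with $L$ a linear form, and then $r(x)=L(\mathrm{id})$. Hence
\begin{equation}\label{eq:scalar}
\rho(\Phi(r))=\frac{a_\lambda}{k!\,\dim K_\lambda V}\;r .
\end{equation}

By \eqref{eq:scalar} the map $\rho\circ\Phi$ vanishes on $J_m$ and is an automorphism of $R_m^\square$. Together with the first step, this shows that $\rho:\mc{S}_m\to R_m^\square$ is an isomorphism. Therefore $\Phi:R_m\to\mc{S}_m$ is surjective with kernel $J_m$. In degrees $m>n^2$ both $A$ and $\mc{S}$ vanish.
\end{proof}

\section{The Lefschetz theorem}\label{sec:lefschetz}

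The group $GL_{d+1}$ acts on $M^{d+1}$ by taking linear combinations of $x_0,\dots,x_d$. This commutes with left and right multiplication, so it preserves $\mc{S}$. The corresponding Lie algebra $\mathfrak{gl}_{d+1}$ is spanned by the polarization operators
\begin{equation}
E_{ij}=\sum_{a,b=1}^n(x_i)_{ab}\,\frac{\partial}{\partial(x_j)_{ab}},\qquad 0\leq i,j\leq d .
\end{equation}
We transport this action to $A$ by Theorem~\ref{thm:iso}.

\begin{thm}\label{thm:action}
For $1\leq i\leq d$, the operator $E_{i0}$ acts on $A$ as multiplication by $\tr(x_i)$, and $E_{ii}$ acts as the degree in $x_i$. The operator $E_{00}$ acts on $A_m$ as the scalar $n^2-m$.
\end{thm}

\begin{proof}
The statements on $E_{ii}$ and $E_{00}$ follow from Euler's formula. For $k\geq 1$ we have
\[
E_{i0}\left(\frac{\tr(gx_0)^k}{k!}\right)=\tr(gx_i)\,\frac{\tr(gx_0)^{k-1}}{(k-1)!},
\]
and $r(gx)$ does not depend on $x_0$. Differentiating \eqref{eq:Phi} under the integral sign gives
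\[
E_{i0}\,\Phi(r)=\Phi\bigl(\tr(x_i)\,r\bigr).
\]
For $k=0$ both sides of this equation vanish.
\end{proof}

Let $A_{p,q}$ be the part of $A$ of degree $p$ in $x_1$ and total degree $q$ in $x_2,\dots,x_d$.

\begin{thm}\label{thm:HL}
If $2p+q\leq n^2$, the multiplication map
\[
\tr(x_1)^{\,n^2-2p-q}:A_{p,q}\longrightarrow A_{n^2-p-q,\,q}
\]
is an isomorphism. If $2p+q>n^2$, then $A_{p,q}=\tr(x_1)\,A_{p-1,q}$, where $A_{-1,q}=0$.
\end{thm}

\begin{proof}
The operators $e=E_{10}$, $f=E_{01}$ and $h=E_{11}-E_{00}$ form an $\mathfrak{sl}_2$-triple. They preserve $q$, so $\bigoplus_pA_{p,q}$ is a finite dimensional $\mathfrak{sl}_2$-module. By Theorem~\ref{thm:action}, $e$ is multiplication by $\tr(x_1)$, and $A_{p,q}$ is the weight space of weight
\[
p-(n^2-p-q)=2p+q-n^2 .
\]
In any finite dimensional $\mathfrak{sl}_2$-module, $e^j$ maps the space of weight $-j\leq 0$ isomorphically onto that of weight $j$. In particular every vector of positive weight lies in the image of $e$.
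\end{proof}

\section{The degree bounds}\label{sec:bounds}

\subsection{The inequality for one letter}

\begin{thm}\label{thm:inequality}
Let $r\in R_{n,d}$ be homogeneous of total degree $m$, and homogeneous of degree $p$ in one of the matrices. If
\[
m+p>n^2,
\]
then $r$ is decomposable.
\end{thm}

\begin{proof}
We may assume that the matrix is $x_1$. With $q=m-p$ the hypothesis reads $2p+q>n^2$. By Theorem~\ref{thm:HL} there is an $r'\in R_{m-1}$ with
\[
r-\tr(x_1)\,r'\in J .
\]
Since $2m\geq m+p>n^2\geq 4$, we have $m-1>0$. So $\tr(x_1)\,r'\in R_+^2$, and $J\subset R_+^2$ by Theorem~\ref{thm:sign}.
\end{proof}

\begin{cor}\label{cor:words}
Let $B$ be an associative algebra over a field of characteristic zero satisfying $x^n=0$. A product of $\ell$ elements of $B$, of which $p$ are equal to one another, vanishes whenever $\ell+p\geq n^2$.
\end{cor}

\begin{proof}
The product is the value of a word $w$ of length $\ell$ in which one letter occurs $p$ times. Let $y$ be a new letter. The invariant $\tr(wy)$ has total degree $\ell+1$, and $(\ell+1)+p>n^2$. So it is decomposable by Theorem~\ref{thm:inequality}, and $w$ vanishes on $B$ by Lemma~\ref{lem:tech}.
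\end{proof}

\subsection{The result}

\begin{thm}\label{thm:result}
For $n\geq 2$ and $d\geq 1$,
\begin{equation}
\beta(n,d)\leq\frac{dn^2}{d+1},\qquad N(n,d)\leq\frac{dn^2+1}{d+1}.
\end{equation}
In particular, the invariants of two $n\times n$ matrices are generated by the traces of words of length at most $2n^2/3$.
\end{thm}

\begin{proof}
In a word of length $m$ in $d$ letters, some letter occurs at least $m/d$ times. If the trace of the word is indecomposable, Theorem~\ref{thm:inequality} gives $m+m/d\leq n^2$. With Theorem~\ref{thm:fft} this proves the first bound.

If a word of length $\ell$ in the generators of a $d$-generated algebra satisfying $x^n=0$ is non-zero, Corollary~\ref{cor:words} gives $\ell+\ell/d\leq n^2-1$. Hence
\[
N(n,d)\leq\frac{d(n^2-1)}{d+1}+1=\frac{dn^2+1}{d+1}.\qedhere
\]
\end{proof}

For $d=2$ and $n=2,3,4,5,6$ the first bound gives $2,6,10,16,24$. The first three values agree with the known minimal generating systems, see \cite{Teranishi,DS}.

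\begin{cor}
The following rings are generated by traces of words of length at most $2n^2/3$:
\begin{enumerate}
\item the polynomials in the entries of one matrix $x$ and their complex conjugates that are invariant under conjugation by $U(n)$;
\item the invariants of one matrix $x$ under conjugation by $O(n,\C)$ or, for even $n$, by the symplectic group of $\C^n$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite{Procesi}, each of these rings is generated by the traces of words in $x$ and $x^*$, where $x^*$ is the adjoint for the relevant form. So it is the image of $R_{n,2}$ under the substitution $(x_1,x_2)=(x,x^*)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The constant $n^2$ in Theorem~\ref{thm:inequality} cannot be lowered. The example is the one behind Kuzmin's lower bound \cite{Kuzmin}, and we include a short verification.

\begin{thm}
Let $w=x_2x_1\,x_2x_1^2\cdots x_2x_1^{n-1}$. The invariant $\tr(wx_3)\in R_{n,3}$ is indecomposable. Its total degree $m$ and its degree $p$ in $x_1$ satisfy $m+p=n^2$.
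\end{thm}

\begin{proof}
We have $p=n(n-1)/2$ and $m=n(n+1)/2$, which gives the second statement. With $e_{ab}$ denoting the matrix units, substitute
\[
x_1=\operatorname{diag}(z_1,\dots,z_n),\qquad x_2=e_{12}+e_{23}+\cdots+e_{n-1,n},\qquad x_3=e_{n1}.
\]
This defines a ring homomorphism $R_{n,3}\to\C[z_1,\dots,z_n]$ taking $\tr(wx_3)$ to $z_2z_3^2\cdots z_n^{n-1}$. The trace of a non-empty word in $x_1,x_2$ alone is sent to zero or to a power sum of positive degree.

Suppose that $\tr(wx_3)$ is decomposable. It is linear in $x_3$, so it is a combination of products of traces, each having a factor that does not involve $x_3$. Then $z_2z_3^2\cdots z_n^{n-1}$ lies in the ideal generated by the symmetric polynomials without constant term. Antisymmetrizing, we express the Vandermonde determinant as a combination of alternating polynomials of degree less than $n(n-1)/2$, with symmetric coefficients. All such alternating polynomials are zero, which is a contradiction.
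\end{proof}

\begin{rem}
If one letter fills at least a fraction $\theta$ of a word with indecomposable trace, Theorem~\ref{thm:inequality} bounds the length of the word by $n^2/(1+\theta)$, for any number of matrices. As $\theta\to1$ this is $(\frac12+o(1))n^2$. In the example above $\theta=(n-1)/(n+1)$, and the bound is attained exactly.
\end{rem}

\section{Conclusions}\label{sec:conclusion}

We have shown that the truncated ring of matrix invariants satisfies a hard Lefschetz theorem (Theorem~\ref{thm:HL}). From it we obtained the sharp inequality $m+p\leq n^2$ and the bounds of Theorem~\ref{thm:result}. For two generators, combined with Kuzmin's lower bound, the outcome is
\[
\frac{n(n+1)}{2}\leq N(n,2)\leq\frac{2n^2+1}{3}.
\]
Whether the lower bound is the true value remains open. The method also gives no improvement of the leading coefficient that is uniform in $d$, since it gains only from repeated letters.

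\appendix

\section{Traces and nil algebras}\label{app:tech}

Here we prove the implication used in Corollary~\ref{cor:words}. It is part of the theory of Razmyslov and Procesi.

A formal trace polynomial is an element of the free commutative algebra on symbols $\tr(u)$, where $u$ runs over non-empty words up to cyclic rotation. For words $u_0,\dots,u_n$ put
\[
F(u_0,\dots,u_n)=\sum_{\sigma}\sgn(\sigma)\prod_{(i_1\cdots i_s)}\tr(u_{i_1}\cdots u_{i_s}),
\]
where $\sigma$ runs over the permutations of $\{0,\dots,n\}$ and the product is over the cycles of $\sigma$. The second fundamental theorem \cite{Razmyslov,Procesi} (see also \cite{DF}) states that a multilinear formal trace polynomial vanishing on $n\times n$ matrices is a linear combination of multilinear expressions
\begin{equation}\label{eq:sft}
F(u_0,\dots,u_n)\,\tr(v_1)\cdots\tr(v_t),\qquad t\geq0,
\end{equation}
in which the $u_i$ and $v_j$ are non-empty words.

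\begin{lem}\label{lem:tech}
Let $w$ be a non-empty word and $y$ a letter not occurring in it. If $\tr(wy)$ is a decomposable invariant of $n\times n$ matrices, then $w$ vanishes identically on every associative algebra over a field of characteristic zero satisfying $x^n=0$.
\end{lem}

\begin{proof}
Let $\tilde w$ be the complete linearization of $w$. Linearizing a decomposition of $\tr(wy)$ gives a multilinear formal trace polynomial that vanishes on $n\times n$ matrices and whose terms with a single trace factor add up to $\tr(\tilde wy)$. Write it as a combination of the expressions \eqref{eq:sft}, and compare the terms with a single trace factor. Only expressions with $t=0$ contribute.

Since $F$ is symmetric in its arguments, we may assume that $y$ occurs in $u_0$, say $u_0=ayb$ with $a,b$ possibly empty. The single-trace part of $F(u_0,\dots,u_n)$ is then
\[
(-1)^n\,\tr\Bigl(b\Bigl(\sum_{\sigma\in\Sigma_n}u_{\sigma(1)}\cdots u_{\sigma(n)}\Bigr)a\,y\Bigr).
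\]
A cyclic word containing $y$ exactly once has a unique representative ending in $y$. Hence $\tilde w$ is a linear combination of the elements $b\bigl(\sum_\sigma u_{\sigma(1)}\cdots u_{\sigma(n)}\bigr)a$. All these polynomials have integer coefficients, so the combination can be taken over $\mathbb{Q}$.

The inner sum is the linearization of $x^n$, so $\tilde w$ vanishes on the algebras in question. Identifying variables in $\tilde w$ gives a positive integer multiple of $w$, which proves the lemma.
\end{proof}

\end{document}
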